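\documentclass[a4paper]{article}
\usepackage{fullpage}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{enumerate}
\usepackage[colorlinks=true,urlcolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\title{The finitary content of sunny nonexpansive retractions, by bisection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Kohlenbach and Sipo\c s which provides a uniform rate of metastability for the approximants to fixed points of a pseudocontraction in a uniformly convex and uniformly smooth Banach space. The proof rests on one observation: if a finite set of approximants is split at a large gap between the parameters, then one of the two parts fits into a definitely smaller ball than the whole, unless the whole is already small. No limits superior, duality mappings or proof interpretations are needed. The resulting rate is an iterate of a single explicit function. It is thus primitive recursive in the ordinary sense, which answers a question of those authors. The same argument bounds the number of $\eps$-fluctuations of the approximating curve.
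\end{abstract}

\section{Introduction}\label{sec:intro}

Let $C$ be a nonempty, bounded, closed and convex subset of a real Banach space $X$, and let $T:C\to C$ be a continuous pseudocontraction, for instance a nonexpansive mapping. Once an anchor $x\in C$ is chosen, each $t\in(0,1)$ determines exactly one $x_t\in C$ with
\[ x_t=tTx_t+(1-t)x. \]

For nonexpansive mappings in Hilbert spaces, the strong convergence of $(x_t)$ as $t\to1$ goes back to Browder \cite{Bro67A} and Halpern \cite{Hal67}. In 1980, Reich \cite{Rei80} proved it in all uniformly smooth spaces, the limit being the image of $x$ under the sunny nonexpansive retraction onto $Fix(T)$. Computable rates of convergence do not exist in general (see \cite{Neu15} and the discussion in \cite{KohSip21}). For a sequence $t_n\to1$, one therefore asks for a rate of metastability in the sense of Tao \cite{Tao08}, that is, for a $\Theta$ with
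\[ \forall\eps>0\ \forall g:\N\to\N\ \exists N\leq\Theta(\eps,g)\ \forall m,n\in[N,N+g(N)]\ \left(\|x_{t_m}-x_{t_n}\|\leq\eps\right). \]

In Hilbert spaces, such a rate was found by Kohlenbach \cite{Koh11}. The case of uniformly convex and uniformly smooth spaces was settled by Kohlenbach and Sipo\c s \cite[Theorem 6.1]{KohSip21}, using the methods of proof mining \cite{Koh08}. They start from the proof of Morales \cite{Mor90}, which minimizes the function $z\mapsto\limsup_n\|x_{t_n}-z\|$. They replace first the minimizers and then the limits superior by approximate ones, apply the functional interpretation to the resulting proof, and majorize the witness. The bound is definable in the fragment $T_1$ of G\"odel's system, and they ask whether there is one in $T_0$, i.e.\ an ordinary primitive recursive one. Sipo\c s \cite{Sip24} later carried the same construction over to accretive operators, and noticed that working with resolvents makes the modulus of continuity of $T$ unnecessary. We know of no other proof of the quantitative theorem.

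In this paper, we prove the theorem directly, with the rate
\[ \Theta(\eps,g)=f^{(2^K)}(0),\qquad f(n)=\alpha\Big(K\cdot\max_{i\leq n+g(n)}\gamma(i)\Big). \]
Here $\alpha$ and $\gamma$ are the moduli for $(t_n)$ used in \cite{KohSip21}, and the integer $K$ is given by a short formula in $\eps$, a bound on the diameter of $C$ and the two moduli of $X$. This rate takes the place of the one in \cite{KohSip21}. It is valid under the same hypotheses, depends on fewer data and belongs to $T_0$.

The idea is as follows. Consider finitely many approximants lying in a ball with centre $z$, and suppose that a large gap separates their parameters into an early part and a late part. Let $w$ be the approximant with anchor $z$ whose parameter is the last early one. If $w$ is far from $z$, then by uniform convexity the midpoint of $z$ and $w$ is a better centre for the late part. If $w$ is close to $z$, then by uniform smoothness a point slightly displaced from $w$ towards $x$ is a better centre for the early part. Either way, the radius drops by a fixed amount when the appropriate part is discarded. Starting from $2^K$ well separated intervals of the form $[N,N+g(N)]$ and halving repeatedly, we arrive at one on which the sequence is almost constant.

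Both ways of moving a centre are classical. Taking the midpoint of a centre and its image is the usual argument for asymptotic centres, which originate with Edelstein \cite{Ede72}. Displacing a centre towards the anchor is the variational step in the proofs of Reich's theorem \cite{Rei80,TakUed84,Mor90}. They appear in Claims 2 and 4, respectively, of \cite[Section 3]{KohSip21}. A fixed loss of radius at each level of a binary tree is also familiar from the work of James \cite{Jam72}. What we believe to be new is to apply the two moves to the two parts of a \emph{finite} set. This makes it unnecessary to find a fixed point or a minimizer, even an approximate one.

Section~\ref{sec:prelim} fixes the definitions and records the one inequality on resolvents that we use. Section~\ref{sec:proof} contains the bisection argument. In Section~\ref{sec:metastab} we read off the rate and recover the convergence theorem, and in Section~\ref{sec:apps} we bound the number of fluctuations. The only outside fact used to obtain the rate is the existence of the approximants, which its statement already presupposes.

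\section{Preliminaries}\label{sec:prelim}

We write $\N^*:=\N\setminus\{0\}$, and $f^{(i)}$ for the $i$-th iterate of a function $f$.

\subsection{Classes of Banach spaces}

The moduli below are those of \cite{KohSip21}, with their defining inequalities rescaled from the unit ball. They need not be monotone.

\begin{definition}
A Banach space $X$ is {\bf uniformly convex} with modulus $\eta:(0,2]\to(0,1]$ if for all $e\in(0,2]$, $\rho>0$ and $u,u'\in X$,
\begin{equation}\label{uc}
\|u\|,\|u'\|\leq\rho\ \text{ and }\ \|u-u'\|\geq e\rho\quad\Longrightarrow\quad\left\|\frac{u+u'}2\right\|\leq(1-\eta(e))\rho.
\end{equation}
It is {\bf uniformly smooth} with modulus $\tau:(0,\infty)\to(0,\infty)$ if for all $e>0$ and $u,h\in X$,
\begin{equation}\label{us}
\|h\|\leq\tau(e)\|u\|\quad\Longrightarrow\quad\|u+h\|+\|u-h\|\leq2\|u\|+e\|h\|.
\end{equation}
\end{definition}

\subsection{Classes of mappings}

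Let $C$ be a nonempty closed convex subset of a Banach space $X$.

\begin{definition}[\cite{Bro67}]
A mapping $T:C\to C$ is a {\bf pseudocontraction} if $A:=Id-T$ satisfies, for all $v,w\in C$ and $\mu>0$,
\begin{equation}\label{acc}
\|v-w\|\leq\|v-w+\mu(Av-Aw)\|.
\end{equation}
\end{definition}

Let $T:C\to C$ be a continuous pseudocontraction. It is classical that for every $y\in C$ and $t\in(0,1)$, the equation $v=tTv+(1-t)y$ has a unique solution $v\in C$ (see \cite[Proposition 3]{Mar73} or \cite[Corollary 1]{Dei74}). With $r:=t/(1-t)$, the equation reads
\[ rAv=y-v. \]
We denote its solution by $J_ry$ and call $J_r:C\to C$ the {\bf resolvent} of order $r>0$. In particular, $x_t=J_{t/(1-t)}x$.

\begin{lemma}\label{res}
Let $y,z\in C$ and $r,s,\lambda>0$. Then $v:=J_ry$ and $w:=J_sz$ satisfy
\[ \|v-w\|\leq\left\|v-w+\lambda(y-v)-\lambda\frac rs(z-w)\right\|. \]
In particular:
\begin{enumerate}[(i)]
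\item $\|v-w\|\leq\|y-w\|+\frac rs\|z-w\|$;
\item if $r\leq s$, then $\|v-w\|\leq\|v-w+\lambda(y-v)\|+\lambda\|z-w\|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $\mu:=\lambda r$ in \eqref{acc} and substitute $Av=(y-v)/r$ and $Aw=(z-w)/s$. Both (i) and (ii) follow by the triangle inequality, with $\lambda=1$ in the case of (i).
\end{proof}

\section{The proof using finite sets of approximants}\label{sec:proof}

From now on, we make the following assumptions.
\begin{itemize}
\item $X$ is a Banach space, uniformly convex with modulus $\eta$ and uniformly smooth with modulus $\tau$.
\item $C\subseteq X$ is nonempty, closed and convex, and its diameter is at most $b\in\N^*$.
\item $T:C\to C$ is a continuous pseudocontraction, and $x\in C$.
\end{itemize}
Given $\eps\in(0,b]$, we put
\begin{equation}\label{const}
\sigma:=\frac\eps{4b}\min\left\{1,\tau\left(\frac\eps{4b}\right)\right\},\qquad
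\kappa:=\frac{\sigma\eps}{16},\qquad
\delta:=\kappa\cdot\eta\left(\frac\kappa{2b}\right),\qquad
K:=\left\lceil\frac b\delta\right\rceil,
\end{equation}
so that $\sigma\leq1$ and $0<\delta\leq\kappa\leq\eps/4$.

\begin{definition}
Let $S,S'\subseteq(0,\infty)$ be finite and nonempty. We say that $S$ is {\bf $\rho$-small} if there is a $z\in C$, called a {\bf centre}, with $\|J_rx-z\|\leq\rho$ for all $r\in S$. We write $S\prec S'$ if $K\cdot\max S\leq\min S'$.
\end{definition}

\begin{lemma}\label{split}
Suppose that $S\prec S'$ and that $S\cup S'$ is $\rho$-small, where $\eps/2\leq\rho\leq b$. Then at least one of $S$ and $S'$ is $(\rho-\delta)$-small.
\end{lemma}

\begin{proof}
Let $z$ be a centre for $S\cup S'$, and put $s:=\max S$ and $w:=J_sz$.

\medskip
\noindent{\bf Case 1: $\|z-w\|\geq\kappa$.} We show that $(z+w)/2\in C$ is a suitable centre for $S'$. Let $r\in S'$ and $v:=J_rx$. We have $\|z-v\|\leq\rho$, and Lemma~\ref{res}.(i), applied to $J_sz$ and $J_rx$ in this order, gives
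\[ \|w-v\|\leq\|z-v\|+\frac sr\|x-v\|\leq\rho+\frac bK\leq\rho+\delta. \]
The vectors $z-v$ and $w-v$ are at distance at least $\kappa\geq\frac\kappa{2b}(\rho+\delta)$ from each other. By \eqref{uc}, and since $\rho\geq2\kappa$,
\[ \left\|\frac{z+w}2-v\right\|\leq\left(1-\eta\left(\frac\kappa{2b}\right)\right)(\rho+\delta)\leq\rho+\delta-2\kappa\,\eta\left(\frac\kappa{2b}\right)=\rho-\delta. \]

\medskip
\noindent{\bf Case 2: $\|z-w\|<\kappa$.} We show that $z':=(w+\sigma x)/(1+\sigma)\in C$ is a suitable centre for $S$. Let $r\in S$, and put $v:=J_rx$, $u:=v-w$ and $h:=\sigma(x-v)$. Then
\[ (1+\sigma)(v-z')=u-h,\qquad\|u\|\leq\rho+\kappa,\qquad\|h\|\leq\sigma b. \]
As $r\leq s$, Lemma~\ref{res}.(ii) with $\lambda:=\sigma$ gives $\|u+h\|\geq\|u\|-\sigma\kappa$. If $\|u\|\geq\eps/4$, then $\|h\|\leq\tau\left(\frac\eps{4b}\right)\|u\|$ by the choice of $\sigma$, so \eqref{us} yields
\[ \|u-h\|\leq2\|u\|-\|u+h\|+\frac\eps{4b}\|h\|\leq\|u\|+\sigma\kappa+\frac{\sigma\eps}4\leq\rho+6\kappa. \]
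If $\|u\|<\eps/4$, the same bound holds because $\|u-h\|\leq\eps/4+\sigma b\leq\eps/2\leq\rho$. Finally, $\sigma\rho\geq\sigma\eps/2=8\kappa$, and so
\[ (1+\sigma)\|v-z'\|\leq\rho+6\kappa\leq\rho+\sigma\rho-2\kappa\leq(1+\sigma)(\rho-\kappa). \]
Hence $\|v-z'\|\leq\rho-\kappa\leq\rho-\delta$.
\end{proof}

\begin{proposition}\label{bisect}
Among any $2^K$ finite nonempty sets $S_0\prec S_1\prec\cdots\prec S_{2^K-1}$, there is an $S_i$ such that $\|J_rx-J_sx\|\leq\eps$ for all $r,s\in S_i$.
\end{proposition}

\begin{proof}
Suppose not. Then a set which contains some $S_i$ can be $\rho$-small only if $\rho>\eps/2$. We show by induction on $k\leq K$ that the union of some $2^{K-k}$ consecutive sets $S_i$ is $(b-k\delta)$-small. For $k=0$, take $x$ as the centre. If the statement holds for some $k<K$, then $b-k\delta>\eps/2$. Applying Lemma~\ref{split} to the union of the first half of these sets and the union of the second half, we get the statement for $k+1$. For $k=K$, we obtain $b-K\delta>\eps/2$, whereas $K\delta\geq b$.
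\end{proof}

\section{The rate of metastability}\label{sec:metastab}

For $\alpha,g:\N\to\N$, $\gamma:\N\to\N^*$ and $\eps\in(0,b]$, with $K$ as in \eqref{const}, define
\[ f(n):=\alpha\Big(K\cdot\max_{i\leq n+g(n)}\gamma(i)\Big),\qquad\Theta_{b,\eta,\tau,\alpha,\gamma}(\eps,g):=f^{(2^K)}(0). \]
For $\eps>b$, put $\Theta_{b,\eta,\tau,\alpha,\gamma}(\eps,g):=0$. We can now state the main result.

\begin{theorem}[{cf. \cite[Theorem 6.1]{KohSip21}}]\label{main}
Let $X$, $C$, $b$, $T$ and $x$ be as in Section~\ref{sec:proof}. Suppose that $(t_n)\subseteq(0,1)$, $\alpha:\N\to\N$ and $\gamma:\N\to\N^*$ satisfy, for every $n$,
\[ t_m\geq1-\frac1{n+1}\ \text{ whenever }m\geq\alpha(n),\qquad\text{and}\qquad t_n\leq1-\frac1{\gamma(n)}. \]
Then for every $\eps>0$ and every $g:\N\to\N$, there is an $N\leq\Theta_{b,\eta,\tau,\alpha,\gamma}(\eps,g)$ with
\[ \|x_{t_m}-x_{t_n}\|\leq\eps\quad\text{for all }m,n\in[N,N+g(N)]. \]
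\end{theorem}

\begin{proof}
If $\eps>b$, take $N:=0$. Otherwise put $r_n:=t_n/(1-t_n)$, so that $x_{t_n}=J_{r_n}x$. The hypotheses give $r_m\geq n$ for $m\geq\alpha(n)$, and $r_n<\gamma(n)$. By the definition of $f$,
\begin{equation}\label{gap}
r_m>Kr_i\quad\text{whenever }m\geq f(n)\text{ and }i\leq n+g(n).
\end{equation}
In particular $f(n)>n$, since otherwise we could take $m=i=n$ in \eqref{gap}. Put
\[ N_i:=f^{(i)}(0),\qquad S_i:=\{r_n\mid N_i\leq n\leq N_i+g(N_i)\}. \]
By \eqref{gap}, $S_i\prec S_{i+1}$ for all $i$. Proposition~\ref{bisect} provides an $i<2^K$ for which $N:=N_i$ has the required property, and $N_i\leq N_{2^K}=\Theta_{b,\eta,\tau,\alpha,\gamma}(\eps,g)$.
\end{proof}

For example, if $t_n=1-\frac1{n+2}$, we may take $\alpha(n):=n$ and $\gamma(n):=n+2$, and then $f(n)=K(n+g(n)+2)$.

\begin{remark}[for logicians]\rm
Take $\eps=1/(k+1)$ and, as in \cite{KohSip21}, code $\eta$ and $\tau$ by functions on $\N$, so that they send unit fractions to unit fractions. Then $\sigma$, $\kappa$ and $\delta$ are unit fractions, and $K$ is computed by elementary arithmetic from one value of $\tau$ and one value of $\eta$. The rest of the definition of $\Theta$ consists of a bounded maximum, an exponential and the iteration of a function $\N\to\N$. Hence $\Theta$ is definable in $T_0$ as a functional of $b,\eta,\tau,\alpha,\gamma,k,g$. This sharpens \cite[Corollary 6.2]{KohSip21} and answers the question from the introduction of that paper.
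\end{remark}

\begin{remark}\rm
The mapping $T$ entered the argument only through Lemma~\ref{res}. That lemma holds, with the same proof, for every accretive operator $A\subseteq X\times X$ whose resolvents $J_r=(Id+rA)^{-1}$ are defined on $C$ and map $C$ into itself, since $(J_ry,(y-J_ry)/r)\in A$. The same $\Theta$ is therefore a rate of metastability in the setting of \cite{Sip24} as well.
\end{remark}

For completeness, we recover the qualitative results \cite[Theorems 3.1 and 6.5]{KohSip21} in the standard way. A retraction $Q$ of $C$ onto $E\subseteq C$ is {\bf sunny} if $Q(Qy+\lambda(y-Qy))=Qy$ whenever $y\in C$, $\lambda\geq0$ and $Qy+\lambda(y-Qy)\in C$. In a smooth space with normalized duality mapping $j$, a retraction $Q:C\to E$ is sunny and nonexpansive if and only if $\langle y-Qy,j(p-Qy)\rangle\leq0$ for all $y\in C$ and $p\in E$ \cite[Lemma 1.13.1]{GoeRei84}.

\begin{corollary}[{cf. \cite{Rei80}}]
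Under the assumptions of Section~\ref{sec:proof}, the limit $Qx:=\lim_{t\to1}x_t$ exists for each $x\in C$, and $Q$ is a sunny nonexpansive retraction of $C$ onto $Fix(T)$.
\end{corollary}

\begin{proof}
Every sequence $(t_n)\subseteq(0,1)$ tending to $1$ admits moduli $\alpha$ and $\gamma$. If $(x_{t_n})$ were not Cauchy, there would be an $\eps>0$ and a $g$ such that every interval $[N,N+g(N)]$ contains $m,n$ with $\|x_{t_m}-x_{t_n}\|>\eps$, contrary to Theorem~\ref{main}. So all these sequences converge in $C$, and interleaving any two of them shows that they have a common limit $Qx$.

Since $\|AJ_rx\|\leq b/r$ and $T$ is continuous, $Qx\in Fix(T)$. For $p\in Fix(T)$, we have $J_rp=p$ for all $r$, so $Qp=p$. Lemma~\ref{res}.(ii) with $y:=x$, $z:=p$ and $s:=r$ gives, as $r\to\infty$,
\[ \|Qx-p\|\leq\|Qx-p+\lambda(x-Qx)\|\qquad\text{for all }\lambda>0. \]
Squaring and differentiating at $\lambda=0$, we get $\langle x-Qx,j(Qx-p)\rangle\geq0$, which is the criterion above.
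\end{proof}

\section{Applications}\label{sec:apps}

The results of \cite{KohLeu12} and \cite{KorKoh14} turn a rate of metastability for $(x_{t_n})$ into rates for the iterations of Halpern and of Bruck, respectively. Our $\Theta$ can therefore be substituted for the earlier rate in both theorems of \cite[Section 7]{KohSip21}.

Proposition~\ref{bisect} also yields more than metastability, because the number of sets in it does not depend on the sets themselves. We obtain a bound on the number of $\eps$-fluctuations of the whole curve, of the kind proved for linear ergodic averages by Avigad and Rute \cite{AviRut15}. As in that setting, one uses the fact that a fluctuation forces the parameter to grow by a fixed factor.

\begin{theorem}\label{fluct}
Under the assumptions of Section~\ref{sec:proof}, let $\eps\in(0,b]$, $l:=\lceil Kb/\eps\rceil$ and $M:=(l+1)2^K$. Whenever
\[ 0<r_1\leq s_1\leq r_2\leq s_2\leq\cdots\leq r_M\leq s_M, \]
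there is an $i$ with $\|J_{r_i}x-J_{s_i}x\|\leq\eps$. Consequently, for every nondecreasing $(t_n)\subseteq(0,1)$, the conclusion of Theorem~\ref{main} holds with the bound $\tilde g^{(M)}(0)$, where $\tilde g(n):=n+g(n)$.
\end{theorem}

\begin{proof}
Suppose that all $M$ distances exceed $\eps$. Lemma~\ref{res} with $y=z=x$ and $\lambda=1$ gives
\[ \eps<\|J_{r_i}x-J_{s_i}x\|\leq\left(1-\frac{r_i}{s_i}\right)b, \]
so $s_i\geq(1+\eps/b)r_i$. It follows that $r_{i+l+1}\geq(1+\eps/b)^ls_i\geq Ks_i$ whenever $i+l+1\leq M$. The $2^K$ sets $\{r_i,s_i\}$ with $i$ divisible by $l+1$ then contradict Proposition~\ref{bisect}.

For the last assertion, put $N_i:=\tilde g^{(i)}(0)$. If each of the intervals $[N_i,N_{i+1}]$ with $0\leq i<M$ contained indices $m<n$ with $\|x_{t_m}-x_{t_n}\|>\eps$, the corresponding parameters $t_m/(1-t_m)$ and $t_n/(1-t_n)$ would form a chain of the kind just excluded.
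\end{proof}

The last bound has the same form as the one known for nonexpansive mappings in Hilbert spaces \cite[Theorem 4.2]{Koh11}. There the number of iterations is quadratic in $b/\eps$, whereas ours is exponential in $K$. We do not know whether a polynomial number suffices in $L^p$ for $1<p<\infty$, $p\neq2$.

\end{document}
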